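\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sw}{\preccurlyeq}
\newcommand{\dcl}[1]{#1\mathord{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lt}{\rightsquigarrow}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\coNL}{\mathsf{coNL}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\DSPACE}{\mathsf{DSPACE}}
\newcommand{\NFA}{\mathcal{A}}

\title{Short Proofs for Directed Regular and Context-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the directedness problem, which asks whether any two words of a given language are scattered subwords of a single word of that language. Ganardi, Sa\u{g}lam and Zetzsche proved that it is in $\AC^1$ for NFAs, $\NL$-complete for NFAs over a fixed alphabet, and $\PSPACE$-complete for context-free grammars.

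We give a short, self-contained proof of all three results. For NFAs, it uses one weighted graph on the transitions of the input. The upper bound for grammars becomes a corollary. The lower bound is a direct reduction that compares a finite language with one periodic word.
\end{abstract}

\section{Introduction}

This paper concerns the complexity of testing a language for directedness. Write $u\sw v$, and call $u$ a \emph{subword} of $v$, if $u$ arises from $v$ by deleting letters. A language $L$ is \emph{directed} if for all $u,v\in L$, some $w\in L$ satisfies $u\sw w$ and $v\sw w$.

\paragraph{Downward closures and ideals.}
The subwords of words of $L$ form its \emph{downward closure} $\dcl{L}$. This set is a finite union of \emph{ideals}, that is, of products of languages $\{\eps,a\}$ and $\Delta^*$~\cite{ACBJ}. For non-empty $L$, directedness says that one ideal suffices. Atminas and Lozin~\cite{AL} showed how to decide this for languages given by forbidden subwords. Ganardi, Sa\u{g}lam and Zetzsche~\cite{GSZ} then treated non-deterministic finite automata (NFAs) and context-free grammars.

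Their algorithm for NFAs builds a partially ordered automaton, turns it into an automaton that reads ideals, and normalizes these ideals with two transducers. It then extracts an ideal of maximal weight and tests whether it includes the language. For grammars, they carry out these steps a second time, with a grammar of ideals and a compressed candidate ideal.

\paragraph{Compressed words.}
The $\PSPACE$ lower bound of~\cite{GSZ} starts from a theorem on leaf languages and compressed words~\cite{Loh11}. It passes through a compressed membership problem and the construction of a complement ideal. A second route opened recently, when Lohrey~\cite{Loh26} proved that $u\sw v$ is $\PSPACE$-complete for grammar-compressed binary words. This implies hardness of directedness even for two-word languages. His reduction from quantified subset sum simulates a stack-based formula evaluator by monotone maps, and encodes these maps as words. We use neither result.

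\paragraph{Contribution.}
We reprove the main results of~\cite{GSZ} at full strength. The proofs rely only on textbook facts about automata, grammars and complexity classes. They need no transducers, no compressed ideals, and no structure theory of ideals.

\paragraph{Key ingredients.}
We keep the central idea of~\cite{GSZ}, which is to weigh ideals so that only a heaviest one can include the language. The weights, the pumped word used to compare them, and the use of max-plus matrix powers all come from that paper. The simplification has three sources.

First, normalizing an ideal only deletes factors, and a downward closure already allows transitions to be skipped. So the normal forms are present from the start, and it suffices to \emph{discard} the other paths. This replaces the three intermediate automata and both transducers by one condition on the edges of a graph. We also never select a candidate ideal, since the final test can guess any heaviest path.

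Second, grammars need no algorithm of their own. The NFA algorithm runs in space $O(\log^2 n)$, so we can apply it to an exponentially large NFA with the right downward closure. Such NFAs are known~\cite{Cou,BLS}. We give a short variant of Courcelle's construction that has no case distinction on nonterminals.

Third, the word $(0^M1)^K$ can test exponentially many divisibility conditions at once, because $\sum_i\lfloor k_i/M\rfloor=\sum_i k_i/M$ holds exactly when $M$ divides every $k_i$. This gives the lower bound. Subset sum was encoded in subword problems already in~\cite{LL}, and our reduction shares with~\cite{Loh26} its source problem and the traversal of the quantifier tree by adding and subtracting offsets. Here, however, the grammar makes the existential choices, so no truth value has to be stored or computed.

\section{Main results}

The following statements are Theorems~2.1--2.3 of~\cite{GSZ}. We begin with automata, whose alphabet is part of the input unless stated otherwise.

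\begin{theorem}\label{thm:ac}
Directedness of the language of a given NFA is decidable in $\AC^1$.
\end{theorem}

\begin{theorem}\label{thm:nl}
For each fixed $k\ge2$, directedness is $\NL$-complete for NFAs over $k$ letters.
\end{theorem}

The case $k=1$ is trivial, since every unary language is directed. For grammars, we prove:

\begin{theorem}\label{thm:cfg}
Directedness of the language of a given context-free grammar is $\PSPACE$-complete. It remains $\PSPACE$-hard over the alphabet $\{0,1\}$.
\end{theorem}

\section{Preliminaries}

\paragraph{Atoms.}
By transitivity of $\sw$, a language $L$ is directed if and only if $\dcl{L}$ is. In particular, directedness depends only on the downward closure.

An \emph{atom} over an alphabet $\Sigma$ is either a \emph{single atom} $\{\eps,a\}$ with $a\in\Sigma$, which has \emph{rank} $0$, or an \emph{alphabet atom} $\Delta^*$ with $\emptyset\ne\Delta\subseteq\Sigma$, which has rank $|\Delta|$. If $X\subsetneq Y$ are atoms, then $X$ has smaller rank than $Y$. Atoms are downward closed and directed, and both properties pass to products.

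\paragraph{Reduced sequences.}
An atom $X$ \emph{absorbs} an atom $Y$ if $X$ is an alphabet atom and $Y\subseteq X$. In this case $XY=YX=X$. As in~\cite{ACBJ,GSZ}, a sequence of atoms is \emph{reduced} if none of its members absorbs a neighbour.

\paragraph{Automata and complexity.}
NFAs may have $\eps$-transitions, and circuit families are logspace-uniform. A function is \emph{$\NL$-computable} if a logspace machine with an oracle in $\NL$ computes it. Since $\NL=\coNL$~\cite{Imm,Sze}, these functions are closed under composition, and the $\NL$-computable predicates are exactly those in $\NL$. We also use that $\NL\subseteq\AC^1\subseteq\DSPACE(\log^2 n)$, and that the sum of two binary numbers and the maximum of a list of binary numbers have constant-depth circuits of polynomial size~\cite{Vol}.

\section{Solution on Regular Languages}

This section proves Theorems~\ref{thm:ac} and~\ref{thm:nl}. The lower bound is essentially that of~\cite{GSZ}. Given a digraph with vertices $p$ and $q$, label its edges with $\eps$ and make $p$ initial. Add a final state that is entered from $q$ by reading $0$ and from $p$ by reading $1$. The accepted language is $\{0,1\}$ if $q$ is reachable from $p$, and $\{1\}$ otherwise. Only the latter is directed, and non-reachability is $\NL$-complete.

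For the upper bounds, fix an NFA $\NFA$ over $\Sigma$ with language $L$. We assume $L\not\subseteq\{\eps\}$, which can be checked in $\NL$; otherwise $L$ is directed. We will work with a graph in which each vertex $e$ carries an atom $X_e$ and a weight $\mu(e)\in\mathbb{N}$. A \emph{path} $\pi=e_1\cdots e_m$ has $m\ge1$ vertices. Its weight is $\sum_i\mu(e_i)$, and its ideal is $I(\pi)=X_{e_1}\cdots X_{e_m}$. A path of maximal weight among all paths is called \emph{heaviest}.

\begin{lemma}\label{lem:main}
From $\NFA$ one can $\NL$-compute a non-empty acyclic graph $H$ of this kind, with weights at most $(2|\NFA|)^{|\Sigma|}$, such that for every heaviest path $\pi$,
\[
L\text{ is directed}\iff L\subseteq I(\pi).
\]
\end{lemma}

We define $H$ in Section~\ref{sec:graph}, add the weights in Section~\ref{sec:weights}, and derive the algorithms in Section~\ref{sec:alg}.

\subsection{The graph of transitions}\label{sec:graph}

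Let $T\neq\emptyset$ be the set of transitions of $\NFA$ that read a letter and lie on an accepting run. Let $a_e$ be the letter read by $e\in T$. Write $e\lt f$ if the source of $f$ is reachable from the target of $e$ in zero or more steps. This relation is transitive.

A \emph{chain} is a possibly empty sequence $e_1\lt\cdots\lt e_m$ in $T$, and it \emph{spells} the word $a_{e_1}\cdots a_{e_m}$. The chains are the sequences over $T$ that occur as subsequences of accepting runs. Hence they spell exactly the words of $\dcl{L}$. Put
\[
\Delta_e=\{a_f\mid e\lt f\lt e\},\qquad X_e=\Delta_e^*\cup\{a_e\}.
\]
If $e\lt e$, then $X_e=\Delta_e^*$. Otherwise, $\Delta_e=\emptyset$ and $X_e=\{\eps,a_e\}$. In both cases, $X_e$ is an atom of rank $|\Delta_e|$. The graph $H$ has vertex set $T$ and edges
\[
e\to f\quad\iff\quad e\lt f\text{ and neither of }X_e,X_f\text{ absorbs the other}.
\]
Thus the atoms along any path form a reduced sequence.

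\begin{lemma}\label{lem:graph}
The graph $H$ is acyclic, and $\dcl{L}$ is the union of the ideals $I(\pi)$ of its paths.
\end{lemma}
\begin{proof}
If an edge $e\to f$ lay on a cycle, then $e\lt f\lt e$ and so $\Delta_e=\Delta_f\ne\emptyset$. Then $X_e$ would absorb $X_f$, which is excluded.

Each word of $X_e$ is spelled by $e$ alone or by a sequence of transitions $f$ with $e\lt f\lt e$. Substituting such sequences for the vertices of a path $\pi$ gives a chain, by transitivity. Hence $I(\pi)\subseteq\dcl{L}$.

Conversely, $\eps$ lies in every $I(\pi)$. Any other word of $\dcl{L}$ is spelled by a non-empty chain, and lies in the product of the atoms of this chain. As long as the atom of some member is absorbed by that of a neighbour, delete this member. Each deletion preserves the product and leaves a non-empty chain. We end with a path of $H$.
\end{proof}

\subsection{Weighting the atoms}\label{sec:weights}

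Let $N$ be the least power of two greater than $|T|$, so that every path has fewer than $N$ vertices. Following~\cite[Section~4.2]{GSZ}, give an atom $X$ of rank $d$ the weight $\mu(X)=N^d$, and set $\mu(e)=\mu(X_e)$. The next lemma condenses the embedding and monotonicity arguments of that section into a statement about one word.

\begin{lemma}\label{lem:test}
For each reduced sequence $X_1,\ldots,X_m$ with $m<N$, there is a word $t\in X_1\cdots X_m$ with the following property. If $t\in Y_1\cdots Y_n$ for atoms $Y_1,\ldots,Y_n$ with $n<N$, then the two sequences are equal or $\sum_i\mu(X_i)<\sum_j\mu(Y_j)$.
\end{lemma}
\begin{proof}
If $X_i=\{\eps,a\}$, let $t_i=s_i=a$. If $X_i=\Delta^*$, let $s_i\in\Delta^*$ contain each letter of $\Delta$ twice, and let $t_i=s_i^N$. In both cases, every atom that contains $s_i$ includes $X_i$. Set $t=t_1\cdots t_m$.

Suppose $t=v_1\cdots v_n$ with $v_j\in Y_j$. This factorization makes fewer than $N$ cuts. So for each $i$, we can choose a copy of $s_i$ in $t_i$ that lies within one factor $v_j$, and we \emph{assign} $i$ to this $j$. Then $s_i\in Y_j$, and hence $X_i\subseteq Y_j$. Let $B_j$ be the set of indices assigned to $j$. The sets $B_1,\ldots,B_n$ are consecutive, possibly empty intervals that partition $\{1,\ldots,m\}$. For each $j$, one of two cases occurs.
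\begin{enumerate}
\item[(a)] $X_i=Y_j$ for some $i\in B_j$. Then $B_j=\{i\}$. For a single atom $Y_j$, this holds because $|v_j|\le1$. For an alphabet atom, it holds because $X_i$ would absorb any neighbour with index in $B_j$.
\item[(b)] $X_i\subsetneq Y_j$ for all $i\in B_j$. Then all these $X_i$ have smaller rank than $Y_j$, so
\[
\sum_{i\in B_j}\mu(X_i)\le m\cdot\mu(Y_j)/N<\mu(Y_j).
\]
\end{enumerate}
If (a) holds for all $j$, the sequences are equal. Otherwise, summing over $j$ gives the strict inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The set $T$ and the relation $\lt$ are defined by reachability. From them we obtain the atoms, edges and weights in logspace; in binary, $\mu(e)$ is a one followed by $|\Delta_e|\log_2N$ zeros. The bound on the weights follows from $N\le2|T|$.

Let $\pi$ be a heaviest path. If $L\subseteq I(\pi)$, then $\dcl{L}=I(\pi)$ by Lemma~\ref{lem:graph}, so $L$ is directed. Conversely, suppose $L$ is directed and let $u\in L$. Let $t\in I(\pi)\subseteq\dcl{L}$ be the word that Lemma~\ref{lem:test} provides for the atoms of $\pi$. Then $t$ and $u$ have a common superword in $\dcl{L}$. By Lemma~\ref{lem:graph}, it lies in $I(\rho)$ for some path $\rho$, and therefore $t,u\in I(\rho)$. Since $\rho$ is not heavier than $\pi$, the two paths carry the same sequence of atoms. Hence $u\in I(\pi)$.
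\end{proof}

\subsection{Deciding directedness}\label{sec:alg}

\paragraph{Computing maximal weights.}
Let $h(e)$ be the maximal weight of a path that starts in $e$. Define a matrix $D$ by $D(e,e)=0$, $D(e,f)=\mu(f)$ for edges $e\to f$, and $D(e,f)=-\infty$ elsewhere. Its $N$-th power over $(\max,+)$ satisfies
\[
h(e)=\mu(e)+\max_f D^N(e,f).
\]
We obtain $D^N$ by $\log_2N$ squarings. All entries have polynomially many bits, so each squaring takes constant depth. Thus $h$ is computable in $\AC^1$.

If $\Sigma$ is fixed, all path weights are polynomially bounded. Then $h(e)\ge c$ can be tested in $\NL$ by guessing a path, and trying all $c$ shows that $h$ is $\NL$-computable.

\paragraph{Guessing a counterexample.}
By Lemma~\ref{lem:main}, $L$ fails to be directed if and only if there are a heaviest path $\pi=e_1\cdots e_m$ and a word $u\in L\setminus I(\pi)$. Given $H$ and $h$, this condition is in $\NL$, for two reasons.

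First, being heaviest is a local property. It is equivalent to
\[
h(e_1)=\max_e h(e),\qquad h(e_i)=\mu(e_i)+h(e_{i+1})\ \text{ for }i<m,\qquad h(e_m)=\mu(e_m).
\]
Second, membership in $I(\pi)$ can be tested greedily, as in~\cite{Zet}. For $i=1,\ldots,m$, remove from the current word its longest prefix in $X_{e_i}$. Since products of atoms are downward closed, $u\in I(\pi)$ holds if and only if nothing remains of $u$.

This test reads both $\pi$ and $u$ once, from left to right. So a machine can guess $\pi$ vertex by vertex, guess $u$ letter by letter along an accepting run of $\NFA$, and accept if a letter remains when $\pi$ ends. It stores only a constant number of vertices, states and letters.

As $\NL=\coNL\subseteq\AC^1$, composing the computations of $H$ and $h$ with this test proves Theorem~\ref{thm:ac} and the upper bound in Theorem~\ref{thm:nl}.

\section{Solution on Context-free Languages}

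We turn to Theorem~\ref{thm:cfg}, starting with the upper bound.

\subsection{Reduction to the regular case}

\begin{lemma}\label{lem:nfa}
Given a context-free grammar $G$, a polynomial-space machine can print an NFA of size $2^{\mathrm{poly}(|G|)}$ whose language has the same downward closure as $L(G)$.
\end{lemma}

This suffices for membership in $\PSPACE$. By Theorem~\ref{thm:ac} and $\AC^1\subseteq\DSPACE(\log^2n)$, we can test this NFA for directedness in space polynomial in $|G|$. We do not store the NFA, but recompute each of its bits when it is needed.

\begin{proof}[Proof of Lemma~\ref{lem:nfa}]
The case $L(G)\subseteq\{\eps\}$ is trivial. Otherwise, removing $\eps$ from $L(G)$ does not change the downward closure. So we may assume that all productions have the form $A\to BC$ or $A\to a$, and that each nonterminal $A$ generates a non-empty language $L(A)$. Let $S$ be the start symbol and $n$ the number of nonterminals.

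As in~\cite{Cou}, consider all derivations $A\Rightarrow^*uAv$ with terminal words $u,v$. Let $\ell(A)$ be the set of letters that occur in some such $u$, and $r(A)$ the set of those that occur in some such $v$. These sets are computable in polynomial time. Indeed, say that $A$ \emph{reaches} the symbols that occur in its sentential forms, including $A$ itself. Then $a\in\ell(A)$ if and only if there is a production $B\to CD$ such that $A$ reaches $B$, $C$ reaches $a$, and $D$ reaches $A$. The case of $r(A)$ is symmetric.

Define regular expressions by $E_0(A)=\emptyset$ and
\[
E_{i+1}(A)=\ell(A)^*\Bigl(\bigcup_{A\to a}\{a\}\ \cup\bigcup_{A\to BC}E_i(B)\,E_i(C)\Bigr)\,r(A)^*.
\]
We claim that $L(S)\subseteq E_n(S)\subseteq\dcl{L(S)}$.

For the first inclusion, we show by induction on $i$ that $E_i(A)$ contains the yield of every derivation tree with root $A$ and at most $i$ distinct nonterminals. For $i=0$ there is no such tree. For $i>0$, choose a node labelled $A$ with no further $A$ below it. The letters to its left lie in $\ell(A)$, and those to its right lie in $r(A)$. At the node itself, the production is $A\to a$ or $A\to BC$. In the latter case, both subtrees avoid $A$, so their yields lie in $E_{i-1}(B)$ and $E_{i-1}(C)$.

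For the second inclusion, let $x\in\ell(A)^*$ and $y\in r(A)^*$. Compose one suitable derivation for each letter of $x$, from left to right, and then one for each letter of $y$, from right to left. This gives $A\Rightarrow^*uAv$ with $x\sw u$ and $y\sw v$. Hence $\ell(A)^*\,(\dcl{L(A)})\,r(A)^*\subseteq\dcl{L(A)}$, and $E_i(A)\subseteq\dcl{L(A)}$ follows by induction on $i$.

Finally, $E_n(S)$ has size $|G|^{O(n)}$. The usual translation into an NFA with $\eps$-transitions follows the recursive definition above, to depth $n$, and takes fresh states from a binary counter. It therefore prints the NFA in polynomial space.
\end{proof}

\subsection{$\PSPACE$ Lower Bound}

We reduce from \emph{quantified subset sum}. Here we are given $c_1,\ldots,c_n,t\in\mathbb{N}$ in binary and quantifiers $Q_1,\ldots,Q_n\in\{\exists,\forall\}$, and ask for the truth of
\[
\Phi\ =\ Q_1x_1\in\{0,1\}\ \cdots\ Q_nx_n\in\{0,1\}\colon\ \sum_{i=1}^n x_ic_i=t.
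\]
This problem is $\PSPACE$-complete~\cite{Tra}.\footnote{Hardness is the textbook reduction from 3SAT to subset sum, applied to a quantified formula. Use one decimal digit for each variable and each clause. A literal gets the number with a $1$ in the digits of its variable and of the clauses containing it. A clause gets two slack numbers with a $1$ in its digit. The target has $1$ in the variable digits and $3$ in the clause digits. The number of a variable $y$ inherits the quantifier of $y$ and is followed by the number of $\neg y$, quantified existentially. The slack numbers come last and are existential. No carries occur, so the slack numbers can complete the sum to the target exactly when the chosen literals form a satisfying assignment.} Since $\PSPACE$ is closed under complement, it remains to prove:

\begin{lemma}\label{lem:hard}
Given $\Phi$, one can construct in polynomial time a grammar for a finite language over $\{0,1\}$ that is directed if and only if $\Phi$ is false.
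\end{lemma}
\begin{proof}
Let $M=3+t+\sum_ic_i$. Then the equation in $\Phi$ holds if and only if it holds modulo $M$. Consider the following grammar over $\{0,\#\}$, where $1\le i\le n$ and $x\in\{0,1\}$:
\begin{align*}
S&\to A_1\,\#, &
A_i&\to B_{i,0}\mid B_{i,1}\quad\text{if }Q_i=\exists, &
B_{i,x}&\to 0^{xc_i}\,A_{i+1}\,0^{M-xc_i},\\
A_{n+1}&\to 0^{M-t}\,\#\,0^{t}, &
A_i&\to B_{i,0}\,B_{i,1}\quad\text{if }Q_i=\forall.
\end{align*}
By induction, all words generated by one nonterminal have the same number of $\#$'s and the same number of zeros, and the latter is a multiple of $M$. In particular, we can compute in polynomial time numbers $r\ge2$ and $z\ge1$ such that each word of $L(S)$ has the form
\begin{equation}\label{eq:form}
0^{k_1}\#\cdots0^{k_r}\#\qquad\text{with}\quad k_1+\cdots+k_r=zM.
\end{equation}

Call a word \emph{aligned} if, for every occurrence of $\#$, the total number of zeros to its left is a multiple of $M$. We claim that for all $s\ge0$ and $1\le i\le n+1$,
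\[
0^sL(A_i)\text{ contains an aligned word}\iff Q_ix_i\cdots Q_nx_n\colon\ s+\sum_{j=i}^nx_jc_j\equiv t\pmod M.
\]
This is clear for $i=n+1$, and we proceed downwards. The set $0^sL(B_{i,x})$ contains an aligned word if and only if $0^{s+xc_i}L(A_{i+1})$ does, which settles the case $Q_i=\exists$. For $Q_i=\forall$, note in addition that the number of zeros in any $w\in L(B_{i,0})$ is a multiple of $M$. So $0^sww'$ is aligned if and only if both $0^sw$ and $0^sw'$ are. This proves the claim.

Take $i=1$ and $s=0$, and observe that the last $\#$ in~\eqref{eq:form} always has $zM$ zeros to its left. We find that $\Phi$ is true if and only if, in some word of $L(S)$, all $k_i$ are multiples of $M$.

Now replace $\#$ by $01$ in the grammar, call the resulting language $U$, and let
\[
v=(0^M1)^{z+r-1}.
\]
Embed a word $u=0^{k_1+1}1\cdots0^{k_r+1}1$ of $U$ greedily into repetitions of the period $0^M1$. Each block $0^{k+1}1$ starts at the beginning of a period and uses up exactly $\lceil(k+1)/M\rceil=\lfloor k/M\rfloor+1$ periods. So the number of periods needed for $u$ is
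\[
r+\sum_{i=1}^r\lfloor k_i/M\rfloor\ \le\ r+z,
\]
with equality if and only if all $k_i$ are multiples of $M$. As $v$ has $r+z-1$ periods, $\Phi$ is false if and only if $u\sw v$ for all $u\in U$.

Since $M\ge3$, $r\ge2$ and $z\ge1$, every $u\in U$ satisfies
\[
|u|=zM+2r<(M+1)(z+r-1)=|v|.
\]
Thus the only superword of $v$ in $U\cup\{v\}$ is $v$ itself. It follows that $U\cup\{v\}$ is directed if and only if $u\sw v$ for all $u\in U$, that is, if and only if $\Phi$ is false. All exponents have polynomially many bits, so repeated squaring yields a grammar for $U\cup\{v\}$ in polynomial time.
\end{proof}

This completes the proof of Theorem~\ref{thm:cfg}.

\section{Conclusion}

We have derived all upper bounds for directedness from one algorithm for NFAs, and the $\PSPACE$ lower bound from one rounding inequality. We have not revisited the further results of~\cite{GSZ} on downward closure equivalence and on counting ideals. In particular, their polynomial-time equivalence test for directed grammars uses the compressed candidate ideal, which our proof shows to be unnecessary for directedness. The gap between $\NL$ and $\AC^1$ for NFAs over unbounded alphabets is not addressed here. In our algorithm it is confined to the computation of $h$, as every other step is in $\NL$.

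\end{document}
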